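\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Bs}{B^{\sigma}_{2,1}}
\newcommand{\Bm}{B^{\sigma-1}_{2,1}}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\dv}{div}

\title{Relaxation Limit in Critical Besov Spaces for Compressible Euler Equations via Truncated Sobolev Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Xu and Wang on the damped compressible Euler equations in $B^{1+d/2}_{2,1}$: small solutions exist globally, with bounds independent of the relaxation time, and the rescaled density tends to a solution of the porous medium equation. The classical $H^M$ energy estimate is shown to remain true when the Sobolev weight is truncated at an arbitrary frequency. Summing over the truncation levels gives the critical Chemin-Lerner estimate. No paraproducts, separate low-frequency analysis, local theory in Besov spaces or compactness lemma are needed. The convergence obtained is global in space and time and loses no derivative.
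\end{abstract}

\noindent\textbf{Keywords:} compressible Euler equations, relaxation limit, critical regularity, truncated Sobolev norms

\medskip
\noindent\textbf{AMS subject classification:} 35L45, 35B25, 76N15

\section{Introduction and Main Results}

A polytropic gas with density $\rho(t,x)$ and velocity $\bv(t,x)$, subject to friction, obeys
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho\bv)=0,\\
\partial_t(\rho\bv)+\dv(\rho\bv\otimes\bv)+\nabla P(\rho)=-\rho\bv/\tau
\end{array}\right.
\end{equation}
on $\R^+\times\R^d$, where $\R^+=[0,\infty)$ and $d\ge1$. The pressure is $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma\ge1$, and $\tau\in(0,1]$ is the relaxation time. We prescribe
\begin{equation}\label{data}
(\rho,\bv)|_{t=0}=(\rho_0,\bv_0).
\end{equation}

For fixed $\tau$, small Sobolev perturbations of a constant state give global smooth solutions \cite{STW,WY}. To study the limit $\tau\to0$, one sets
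\[
(\rho^\tau,\bv^\tau)(s,x)=(\rho,\bv)(s/\tau,x),\qquad \bj^\tau=\rho^\tau\bv^\tau/\tau,
\]
which turns \eqref{euler} into
\begin{equation}\label{scaled}
\left\{\begin{array}{l}
\partial_s\rho^\tau+\dv\bj^\tau=0,\\
\tau^2\partial_s\bj^\tau+\bj^\tau+\nabla P(\rho^\tau)+\dv(\rho^\tau\bv^\tau\otimes\bv^\tau)=0.
\end{array}\right.
\end{equation}
If $\bj^\tau$ stays bounded, the formal limit is the porous medium equation
\begin{equation}\label{pme}
\partial_s\mathcal N-\Delta P(\mathcal N)=0,\qquad \mathcal N|_{s=0}=\rho_0.
\end{equation}

Junca and Rascle \cite{JR} justified this limit for one-dimensional isothermal $BV$ solutions. Coulombel and Goudon \cite{CG}, and Lin and Coulombel \cite{LC}, treated small solutions in $H^M$ for integers $M>1+d/2$. Xu and Wang \cite{XW} reached the critical space $B^{1+d/2}_{2,1}$, and Xu and Kawashima \cite{XK2}, building on \cite{XK1}, extended their result to general pressures and all dimensions. Crin-Barat and Danchin \cite{CBD,D} obtained convergence rates in hybrid homogeneous Besov spaces; see \cite{CPSZ,ZSL} for recent developments. Rates in Sobolev spaces are due to Crin-Barat, Peng and Shou \cite{CPS}.

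The purpose of this paper is to show that the theorems of \cite{XW} follow from the Sobolev energy method itself. We replace the weight $(1+|\xi|)^M$ of $H^M$ by
\[
\min(1+|\xi|,\lambda)^M,\qquad \lambda\ge1.
\]
While the solution is small, the energy estimate closes for each $\lambda$ separately, with a constant independent of $\lambda$. The critical norms are weighted sums of these truncated norms over $\lambda=1,2,4,\dots$, so it only remains to add up.

We prove the following two theorems. The function spaces are recalled in Section 2.

\begin{thm}\label{thm1}
Let $\bar\rho>0$ and $\sigma=1+d/2$. There are $\delta_0,C_0>0$, independent of $\tau\in(0,1]$, with the following property. If $U_0=(\rho_0-\bar\rho,\bv_0)$ satisfies $\|U_0\|_{\Bs}\le\delta_0$, then \eqref{euler}--\eqref{data} has a unique global solution such that
\[
(\rho,\bv)\in\C^1(\R^+\times\R^d),\qquad
(\rho-\bar\rho,\bv)\in\widetilde\C(\Bs)\cap\widetilde\C^1(\Bm).
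\]
It satisfies
\begin{equation}\label{main}
\|(\rho-\bar\rho,\bv)\|_{\tL^\infty(\Bs)}
+\frac1{\sqrt\tau}\|\bv\|_{\tL^2(\Bs)}
+\sqrt\tau\|\nabla\rho\|_{\tL^2(\Bm)}\le C_0\|U_0\|_{\Bs}.
\end{equation}
\end{thm}

\begin{rem}
For $d\ge2$ this is \cite[Theorem 1.1]{XW}. The proofs in \cite{XW,XK2} estimate each dyadic block of the solution. They rely on commutator bounds derived from Bony's decomposition, on the nonlinear calculus of Chemin-Lerner spaces, and on a local existence theory at critical regularity. Low frequencies need a further device: an $L^{2d/(d+2)}$ commutator estimate in \cite{XW}, the entropy together with homogeneous spaces in \cite{XK2}, and a damped mode in the approach of \cite{CBD,D}. None of these is used here. The only result on partial differential equations that we quote is local existence in $H^M$. Like \cite{XW}, and unlike some of the later works, we consider only the $\gamma$-law.
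\end{rem}

\begin{thm}\label{thm2}
For the solutions of Theorem \ref{thm1}, $\rho^\tau-\bar\rho$ is bounded in $\C(\R^+,\Bs)$ and $\rho^\tau\bv^\tau/\tau$ is bounded in $L^2(\R^+,\Bs)$, uniformly in $\tau$. There is a global weak solution $\mathcal N\in\C(\R^+,\bar\rho+\Bs)$ of \eqref{pme} such that
\begin{equation}\label{conv}
\lim_{\tau\to0}\ \sup_{s\ge0}\|\rho^\tau(s)-\mathcal N(s)\|_{\Bs}=0,
\qquad
\sup_{s\ge0}\|\mathcal N(s)-\bar\rho\|_{\Bs}\le C_0\|U_0\|_{\Bs}.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.2]{XW}, where the convergence takes place in $B^{\sigma-\delta}_{2,1}$, $0<\delta<1$, on balls and on bounded time intervals.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The symmetrization is the one used in \cite{STW,XW}. Recovering the dissipation of the density from a cross term is the method of \cite{MN,SK}, applied uniformly in $\tau$ in \cite{CG,LC}. Our truncated norms are equivalent, up to normalization, to the $K$-functional of the couple $(L^2,H^M)$, and Lemma \ref{sum} is a form of real interpolation \cite{BL}. Similar weights occur in H\"ormander's regularized norms \cite{H} and in the $I$-method \cite{CKSTT}. A related principle, that Chemin-Lerner bounds follow from Sobolev estimates through frequency envelopes, is developed in \cite{ABITZ}. Section 5 adapts the stream function of \cite{JR,CPS}. Our contribution is to run the dissipative estimate in the truncated norms and to deduce both theorems from it.
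\end{rem}

Section 2 introduces the norms and states the nonlinear estimates. Section 3 symmetrizes the system. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5, and the nonlinear estimates in the Appendix.

\medskip
\textbf{Notations.} We fix $\sigma=1+d/2$ and $M=\lfloor\sigma\rfloor+1>\sigma$. Positive constants $c,C$ depend only on $d,A,\gamma,\bar\rho$, never on $\tau$, $\lambda$ or $T$. The norm of $L^2(\R^d)$ is $\|\cdot\|$, and an integral without limits is taken over $\R^d$.

\section{Preliminary}

Let $\Delta_q$, $q\ge-1$, be the usual nonhomogeneous dyadic blocks \cite{BCD}. Their symbols take values in $[0,1]$, add up to $1$, and are supported where $1+|\xi|\approx2^q$.

\begin{defn}
For $s\in\R$ and $1\le\theta\le\infty$, the Besov space $B^s_{2,1}$ and the Chemin-Lerner space $\tL^\theta_T(B^s_{2,1})$ are defined by the finiteness of
\[
\|f\|_{B^s_{2,1}}=\sum_{q\ge-1}2^{qs}\|\Delta_qf\|,\qquad
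\|f\|_{\tL^\theta_T(B^s_{2,1})}=\sum_{q\ge-1}2^{qs}\|\Delta_qf\|_{L^\theta(0,T;L^2)}.
\]
We drop $T$ when $T=\infty$. We put $\widetilde\C(B^s_{2,1})=\C(\R^+,B^s_{2,1})\cap\tL^\infty(B^s_{2,1})$, and $\widetilde\C^1(B^s_{2,1})$ is the set of $f\in\C^1(\R^+,B^s_{2,1})$ with $\partial_tf\in\tL^\infty(B^s_{2,1})$.
\end{defn}

\begin{rem}\label{basic}
By Minkowski's inequality, the norm of $\tL^\theta_T(B^s_{2,1})$ dominates that of $L^\theta_T(B^s_{2,1})$. A function in $\C(\R^+,L^2)\cap\tL^\infty(B^s_{2,1})$ belongs to $\widetilde\C(B^s_{2,1})$, because $\sum_q\Delta_qf$ converges in $B^s_{2,1}$ uniformly in time.
\end{rem}

We also use the Wiener norm $\|f\|_W=(2\pi)^{-d}\|\hat f\|_{L^1}$, where $\hat f(\xi)=\int e^{-ix\cdot\xi}f$. The Cauchy-Schwarz inequality on each block gives
\begin{equation}\label{wiener}
\|f\|_{L^\infty}\le\|f\|_W\le C\|f\|_{\Bm},\qquad \|f\|_W+\|\nabla f\|_W\le C\|f\|_{\Bs}.
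\end{equation}
In particular, elements of $\Bm$ are bounded and continuous.

\begin{defn}
For $\lambda\ge1$ and $r\ge0$, let
\[
m(r)=\min(1+r,\lambda)^M,\qquad n(r)=\frac{m(r)}{1+r}.
\]
Let $\Lambda=\Lambda_\lambda$ and $\Gamma=\Gamma_\lambda$ be the Fourier multipliers with symbols $m(|\xi|)$ and $n(|\xi|)$, and set
\[
\|f\|_\lambda=\|\Lambda f\|,\qquad |f|_\lambda=\|\Gamma\nabla f\|.
\]
\end{defn}

These are truncations of $\|f\|_{H^M}$ and $\|\nabla f\|_{H^{M-1}}$. Clearly
\begin{equation}\label{trivial}
\max\big(\|\Gamma f\|,|f|_\lambda\big)\le\|f\|_\lambda\le\lambda^M\|f\|,
\end{equation}
and $\|f\|_\lambda$ increases to an equivalent norm of $H^M$ as $\lambda\to\infty$. Below, $\sum_\lambda$ always runs over $\lambda=1,2,4,\dots$

\begin{lem}\label{sum}
For $1\le\theta\le\infty$ and $0<T\le\infty$,
\begin{align*}
\|f\|_{\tL^\theta_T(\Bs)}&\le C\sum_\lambda\lambda^{\sigma-M}\|\Lambda f\|_{L^\theta_T(L^2)},\\
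\|f\|_{\tL^\theta_T(\Bm)}&\le C\sum_\lambda\lambda^{\sigma-M}\|\Gamma f\|_{L^\theta_T(L^2)}.
\end{align*}
For functions of $x$ alone, $\sum_\lambda\lambda^{\sigma-M}\|f\|_\lambda\approx\|f\|_{\Bs}$.
\end{lem}

\begin{proof}
If $\lambda=2^{q+1}$, then $m\approx\lambda^M$ and $n\approx\lambda^{M-1}$ on the spectrum of $\Delta_qf$. Hence $\|\Delta_qf\|\le C\lambda^{-M}\|\Lambda f\|$ and $\|\Delta_qf\|\le C\lambda^{1-M}\|\Gamma f\|$. This proves the two inequalities and one half of the equivalence. For the other half, $0<\sigma<M$ gives
\[
\sum_\lambda\lambda^{\sigma-M}\|f\|_\lambda
\le C\sum_q\|\Delta_qf\|\sum_\lambda\lambda^{\sigma-M}\min(2^q,\lambda)^M
\le C\sum_q2^{q\sigma}\|\Delta_qf\|.\qedhere
\]
\end{proof}

The Moser-type inequalities of $H^M$ survive the truncation. The Appendix derives them from Young's convolution inequality.

\begin{lem}\label{moser}
For $f,g\in\Bs$, $1\le j\le d$ and $\lambda\ge1$,
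\begin{align}
\|[\Lambda,f]\partial_jg\|&\le C\big(\|\nabla f\|_W|g|_\lambda+\|\nabla g\|_W|f|_\lambda\big),\label{comm}\\
\|\Gamma(f\partial_jg)\|&\le C\big(\|f\|_{\Bs}|g|_\lambda+\|g\|_{\Bs}|f|_\lambda\big),\label{prod}\\
\|fg\|_\lambda&\le C\big(\|f\|_W\|g\|_\lambda+\|g\|_W\|f\|_\lambda\big).\label{alg}
\end{align}
If $F$ is analytic near $0$ and $F(0)=0$, there are $\varepsilon_F,C_F>0$, independent of $\lambda$, such that $\|f\|_W\le\varepsilon_F$ implies
\begin{equation}\label{comp}
\|F(f)\|_\lambda\le C_F\|f\|_\lambda,\qquad |F(f)|_\lambda\le C_F|f|_\lambda.
\end{equation}
\end{lem}

Summing \eqref{alg} by Lemma \ref{sum} recovers the familiar fact that $\Bs$ is an algebra.

\section{Symmetrization and local existence}

Put $\kappa=(\gamma-1)/2$, $\psi=\sqrt{P'(\rho)}$, $\bar\psi=\sqrt{P'(\bar\rho)}$, and
\[
a=\int_{\bar\rho}^{\rho}\frac{\sqrt{P'(r)}}{r}\,dr,\qquad u=(a,\bv).
\]
For every $\gamma\ge1$ we have $\psi=\bar\psi+\kappa a$. For solutions with $\rho>0$, system \eqref{euler} becomes
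\begin{equation}\label{sym}
\left\{\begin{array}{l}
\partial_ta+\bv\cdot\nabla a+(\bar\psi+\kappa a)\dv\bv=0,\\
\partial_t\bv+\bv\cdot\nabla\bv+(\bar\psi+\kappa a)\nabla a+\bv/\tau=0.
\end{array}\right.
\end{equation}
The map $\rho-\bar\rho\mapsto a$ and its inverse are analytic near $0$ and vanish at $0$. So, conversely, a solution of \eqref{sym} with $\|a\|_{L^\infty}$ small gives a solution of \eqref{euler} with $\bar\rho/2\le\rho\le2\bar\rho$.

System \eqref{sym} reads $\partial_tu+\sum_jA_j(u)\partial_ju+(0,\bv)/\tau=0$, where the matrices $A_j(u)$ are symmetric and affine in $u\in\R^{1+d}$. As $M$ is an integer larger than $1+d/2$, the classical theory of Kato and Majda applies.

\begin{prop}[\cite{K,M}]\label{local}
For $u_0\in H^M$, system \eqref{sym} has a unique solution $u\in\C([0,T_0],H^M)\cap\C^1([0,T_0],H^{M-1})$ with $u(0)=u_0$. The time $T_0>0$ depends only on $\tau$ and on an upper bound for $\|u_0\|_{H^M}$.
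\end{prop}

We will also need the usual $L^2$ stability estimate.

\begin{lem}\label{stab}
Let $u,u'\in\C([0,T],H^1)\cap\C^1([0,T],L^2)$ be bounded solutions of \eqref{sym} with $|\nabla u|,|\nabla u'|\le R$. Then $\|(u-u')(t)\|\le e^{CRt}\|(u-u')(0)\|$.
\end{lem}

\begin{proof}
The difference $z=u-u'$ satisfies
\[
\partial_tz+\sum_jA_j(u)\partial_jz+(0,\bv-\bv')/\tau=\sum_j\big(A_j(u')-A_j(u)\big)\partial_ju'.
\]
Multiplying by $z$ and integrating by parts gives $\frac d{dt}\|z\|^2\le CR\|z\|^2$.
\end{proof}

\section{Global existence}

For any pair $u=(a,\bv)$ formed by a scalar and a vector field, let
\begin{align*}
X_\lambda(u;T)&=\|\Lambda u\|_{L^\infty_T(L^2)}+\tau^{-1/2}\|\Lambda\bv\|_{L^2_T(L^2)}+\tau^{1/2}\|\Gamma\nabla a\|_{L^2_T(L^2)},\\
Y(u;T)&=\|u\|_{\tL^\infty_T(\Bs)}+\tau^{-1/2}\|\bv\|_{\tL^2_T(\Bs)}+\tau^{1/2}\|\nabla a\|_{\tL^2_T(\Bm)}.
\end{align*}
By Lemma \ref{sum},
\begin{equation}\label{YX}
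Y(u;T)\le C\sum_\lambda\lambda^{\sigma-M}X_\lambda(u;T).
\end{equation}
Everything rests on the following \textit{a priori} estimate.

\begin{prop}\label{apriori}
There are $\delta_1>0$ and $C_1\ge1$, independent of $\tau$ and $T$, such that every solution $u\in\C([0,T],H^M)\cap\C^1([0,T],H^{M-1})$ of \eqref{sym} with $Y(u;T)\le\delta_1$ satisfies
\begin{equation}\label{key}
X_\lambda(u;T)\le C\|u(0)\|_\lambda\qquad\text{for all }\lambda\ge1,
\end{equation}
and consequently $Y(u;T)\le C_1\|u(0)\|_{\Bs}$.
\end{prop}

\begin{proof}
Take $\delta_1\le1$ so small that $\rho$ is defined and $\bar\rho/2\le\rho\le2\bar\rho$. Fix $\lambda$ and consider the functions of time
\[
E=\|u\|_\lambda,\quad
D=\tau^{-1/2}\|\bv\|_\lambda+\tau^{1/2}|a|_\lambda,\quad
K=\tau^{-1/2}\|\nabla\bv\|_W+\tau^{1/2}\|\nabla a\|_W.
\]
By \eqref{wiener} and Remark \ref{basic},
\begin{equation}\label{K}
\|K\|_{L^2(0,T)}\le CY(u;T)\le C.
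\end{equation}

\textbf{Step 1. The energy and the dissipation of $\bv$.}

The pair $(b,\bw)=(\Lambda a,\Lambda\bv)$ solves
\begin{align*}
(\partial_t+\bv\cdot\nabla)b+\psi\dv\bw&=R_1:=-[\Lambda,\bv]\cdot\nabla a-\kappa[\Lambda,a]\dv\bv,\\
(\partial_t+\bv\cdot\nabla)\bw+\psi\nabla b+\bw/\tau&=R_2:=-[\Lambda,\bv]\cdot\nabla\bv-\kappa[\Lambda,a]\nabla a.
\end{align*}
Multiply these equations by $\rho b$ and $\rho\bw$ and integrate. Conservation of mass gives $\int\rho(\partial_t+\bv\cdot\nabla)f=\frac d{dt}\int\rho f$. Thus the weight $\rho$ removes the term $\int b^2\dv\bv$, which is the awkward one at low frequencies. Since $b\dv\bw+\bw\cdot\nabla b=\dv(b\bw)$ and $\nabla(\rho\psi)=(1+\kappa)\rho\nabla a$, we find
\[
\frac12\frac d{dt}\int\rho|\Lambda u|^2+\frac1\tau\int\rho|\bw|^2
=\int\rho\Big((1+\kappa)\,b\,\bw\cdot\nabla a+bR_1+\bw\cdot R_2\Big).
\]
By \eqref{comm} and \eqref{trivial},
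\[
\|R_1\|\le C\big(\|\nabla\bv\|_W|a|_\lambda+\|\nabla a\|_W\|\bv\|_\lambda\big)\le CKD,
\qquad \|R_2\|\le C\|\nabla u\|_WE.
\]
Moreover $\|b\|\le E$, $\|\bw\|\le\tau^{1/2}D$ and, as $\tau\le1$, $\|\nabla u\|_W\le\tau^{-1/2}K$. Therefore
\begin{equation}\label{step1}
\frac12\frac d{dt}\int\rho|\Lambda u|^2+\frac{\bar\rho}{2\tau}\|\bv\|_\lambda^2\le CKDE.
\end{equation}

\textbf{Step 2. The dissipation of $\nabla a$.}

Write \eqref{sym} as
\[
\partial_ta+\bar\psi\dv\bv=Q_1,\qquad \partial_t\bv+\bar\psi\nabla a+\bv/\tau=Q_2.
\]
Each component of $Q=(Q_1,Q_2)$ is a linear combination of terms $f\partial_jg$, with $f,g$ components of $u$. So \eqref{prod} gives $\|\Gamma Q\|\le C\delta_1|u|_\lambda$. The cross term $I=\int\Gamma\bv\cdot\Gamma\nabla a$ then satisfies
\begin{align*}
\frac{dI}{dt}+\bar\psi|a|_\lambda^2
&=-\frac I\tau+\bar\psi\|\Gamma\dv\bv\|^2+\int\big(\Gamma Q_2\cdot\Gamma\nabla a-\Gamma Q_1\,\Gamma\dv\bv\big)\\
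&\le\frac1\tau\|\bv\|_\lambda|a|_\lambda+C\|\bv\|_\lambda^2+C\delta_1|a|_\lambda^2.
\end{align*}
Decrease $\delta_1$ so that $C\delta_1\le\bar\psi/4$ in the last term. Multiplying by $\tau\le1$ and using Young's inequality, we obtain
\begin{equation}\label{step2}
\tau\frac{dI}{dt}+\frac{\bar\psi\tau}2|a|_\lambda^2\le\frac C\tau\|\bv\|_\lambda^2.
\end{equation}

\textbf{Step 3. Gronwall's lemma and summation.}

Let $\mathcal L=\frac12\int\rho|\Lambda u|^2+\beta\tau I$, and note that $|\tau I|\le E^2$. If $\beta>0$ is small enough, independently of $\tau$ and $\lambda$, then $\mathcal L\approx E^2$, and \eqref{step1}, \eqref{step2} give
\[
\frac{d\mathcal L}{dt}+2cD^2\le CKDE\le cD^2+CK^2\mathcal L.
\]
By Gronwall's lemma and \eqref{K}, $E(t)^2+\int_0^tD^2\le CE(0)^2$ on $[0,T]$. This is \eqref{key}. The bound on $Y$ follows from \eqref{YX} and Lemma \ref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
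Let $u_0=(a_0,\bv_0)$ correspond to $U_0$. For small $\delta_0$, \eqref{comp} gives $\|u_0\|_\lambda\le C\|U_0\|_\lambda$, hence $\|u_0\|_{\Bs}\le C\delta_0$ by Lemma \ref{sum}. We may thus assume $C_1\|u_0\|_{\Bs}\le\delta_1/2$.

\textit{Smooth data.} Define $u_0^k\in H^M$ by restricting $\hat u_0$ to $\{|\xi|\le k\}$. This increases neither $\|\cdot\|_{\Bs}$ nor $\|\cdot\|_\lambda$. Let $u^k$ be the maximal solution given by Proposition \ref{local}, with lifespan $T^*$. The function $T\mapsto Y(u^k;T)$ is continuous on $[0,T^*)$, since the $q$-th terms of the series defining it are continuous and locally uniformly $O(2^{q(\sigma-M)})$. It starts from $\|u_0^k\|_{\Bs}\le\delta_1/2$, and by Proposition \ref{apriori} it takes no value in $(\delta_1/2,\delta_1]$. So it never exceeds $\delta_1/2$, and \eqref{key} holds for all $T<T^*$. Letting $\lambda\to\infty$ in \eqref{key} bounds $u^k$ in $H^M$ on $[0,T^*)$. Hence $T^*=\infty$.

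\textit{Passage to the limit.} The $u^k$ are bounded in $L^\infty(\R^+,\Bs)$. By \eqref{wiener} and Lemma \ref{stab}, they converge to some $u$ in $\C([0,T],L^2)$ for every $T$. As $\Lambda$ and $\Gamma\nabla$ are bounded on $L^2$, \eqref{key} passes to the limit:
\[
X_\lambda(u;\infty)\le C\|U_0\|_\lambda.
\]
By \eqref{YX} and Remark \ref{basic}, $u\in\widetilde\C(\Bs)$ with norm at most $C\delta_0$. Since $\sigma>1$, interpolation gives $u^k\to u$ in $\C([0,T],H^1)$. Therefore $A_j(u^k)\partial_ju^k\to A_j(u)\partial_ju$ in $\C([0,T],L^2)$, and $u\in\C^1(\R^+,L^2)$ solves \eqref{sym}.

For small $\delta_0$ we can return to the density. We obtain a solution of \eqref{euler}--\eqref{data} with $\bar\rho/2\le\rho\le2\bar\rho$ and $U=(\rho-\bar\rho,\bv)\in\C^1(\R^+,L^2)$. By \eqref{comp},
\begin{equation}\label{keyU}
X_\lambda(U;\infty)\le C\|U_0\|_\lambda\qquad\text{for all }\lambda\ge1.
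\end{equation}
Summing by \eqref{YX} and Lemma \ref{sum} proves \eqref{main}.

\textit{Regularity in time.} Apply \eqref{prod} to the second equation of \eqref{sym} and to
\[
\partial_t\rho=-\bar\rho\dv\bv-(\rho-\bar\rho)\dv\bv-\bv\cdot\nabla(\rho-\bar\rho).
\]
This gives $\|\Gamma\partial_tU(t)\|\le C\tau^{-1}\|U_0\|_\lambda$ for all $t$, so $\partial_tU\in\tL^\infty(\Bm)$ by Lemma \ref{sum}. Remark \ref{basic} yields $U\in\widetilde\C(\Bs)\cap\widetilde\C^1(\Bm)$, and \eqref{wiener} yields $U\in\C^1(\R^+\times\R^d)$.

\textit{Uniqueness.} Any solution in this class is bounded together with its gradient. Integrating the mass equation along particle paths shows that its density has a positive lower bound on each $[0,T]\times\R^d$. The corresponding pair $(a,\bv)$ therefore satisfies the hypotheses of Lemma \ref{stab}, and so it equals $u$.
\end{proof}

\section{Relaxation limit}

We show directly that $\rho^\tau$ is a Cauchy family as $\tau\to0$. Time norms in this section refer to the variable $s$.

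\begin{proof}[Proof of Theorem \ref{thm2}]
After the change of time variable, \eqref{main} gives
\[
\|\rho^\tau-\bar\rho\|_{L^\infty(\Bs)}\le C_0\|U_0\|_{\Bs},\qquad \|\bv^\tau\|_{L^2(\Bs)}\le C\tau.
\]
As $\Bs$ is an algebra, $\|\bj^\tau\|_{L^2(\Bs)}\le C$. This proves the two uniform bounds. It also follows that $h^\tau=\tau^2\dv\bj^\tau$ and $G^\tau=\dv(\rho^\tau\bv^\tau\otimes\bv^\tau)$ satisfy
\begin{equation}\label{err}
\|h^\tau\|_{L^2(L^2)}+\|G^\tau\|_{L^1(L^2)}\le C\tau^2.
\end{equation}
Define the stream function $Z^\tau(s)=\tau^2\bj^\tau(s)+\int_0^s\bj^\tau(s')\,ds'$. By \eqref{scaled},
\begin{equation}\label{stream}
\partial_sZ^\tau=-\nabla P(\rho^\tau)-G^\tau,\quad
\dv Z^\tau=\rho_0-\rho^\tau+h^\tau,\quad Z^\tau(0)=\tau\rho_0\bv_0.
\end{equation}

Let $0<\tau'\le\tau$, and mark differences with a tilde: $\tilde\rho=\rho^\tau-\rho^{\tau'}$, $\tilde P=P(\rho^\tau)-P(\rho^{\tau'})$, and so on. Then \eqref{stream} implies
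\[
\frac12\frac d{ds}\|\tilde Z\|^2+\int\tilde P\tilde\rho=\int\tilde P\tilde h-\int\tilde G\cdot\tilde Z.
\]
Both densities lie in $[\bar\rho/2,2\bar\rho]$, so $\tilde P\tilde\rho\ge c\tilde\rho^2$ and $|\tilde P|\le C|\tilde\rho|$. Integrating in time and using Young's inequality and \eqref{err}, we get, for every $T$,
\[
\|\tilde Z\|^2_{L^\infty_T(L^2)}+\|\tilde\rho\|^2_{L^2_T(L^2)}
\le C\big(\|\tilde Z(0)\|^2+\|\tilde h\|^2_{L^2(L^2)}+\|\tilde G\|^2_{L^1(L^2)}\big)\le C\tau^2.
\]
Since $\tilde\rho(0)=0$ and $\partial_s\tilde\rho=-\dv\tilde\bj$, it follows that
\[
\sup_{s\ge0}\|\tilde\rho(s)\|^2\le2\|\tilde\rho\|_{L^2(L^2)}\|\dv\tilde\bj\|_{L^2(L^2)}\le C\tau.
\]
Combining this with \eqref{trivial}, \eqref{keyU} and Lemma \ref{sum} gives
\[
\sup_{s\ge0}\|\tilde\rho(s)\|_{\Bs}\le C\sum_\lambda\lambda^{\sigma-M}\min\big(\lambda^M\sqrt\tau,\ \|U_0\|_\lambda\big).
\]
The series $\sum_\lambda\lambda^{\sigma-M}\|U_0\|_\lambda$ converges, so the right-hand side tends to $0$ with $\tau$ by dominated convergence. Hence $\rho^\tau$ has a limit $\mathcal N\in\C(\R^+,\bar\rho+\Bs)$ that satisfies \eqref{conv} and $\mathcal N(0)=\rho_0$.

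Finally, \eqref{stream} gives $\partial_s\rho^\tau-\Delta P(\rho^\tau)=\partial_sh^\tau+\dv G^\tau$. The right-hand side tends to $0$ in distributions by \eqref{err}, and $\rho^\tau\to\mathcal N$ uniformly. So $\mathcal N$ is a weak solution of \eqref{pme}.
\end{proof}

\section{Appendix}

It remains to prove Lemma \ref{moser}. We use only two properties of the weight, both valid for every $\lambda$: $m(r)$ is nondecreasing, and $m(r)/(1+r)^M$ is nonincreasing. We write $m(\xi)$ for $m(|\xi|)$, and likewise for $n$.

\begin{proof}[Proof of Lemma \ref{moser}]
For $0\le x\le y$, these properties and Bernoulli's inequality give
\[
0\le m(y)-m(x)\le m(y)\Big(1-\Big(\frac{1+x}{1+y}\Big)^M\Big)\le M(y-x)\,n(y).
\]
Let $\xi=\zeta+\eta$, and take for $x$ and $y$ the smaller and the larger of $|\xi|,|\eta|$. Then $y-x\le|\zeta|$. With $r=\max(|\zeta|,|\eta|)$ we have $r/2\le y\le2r$, so $n(y)\le m(2r)/(1+r/2)\le2^{M+1}n(r)$. Hence
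\begin{equation}\label{symbol}
|m(\xi)-m(\eta)|\,|\eta|\le C\,|\zeta|\,|\eta|\,\big(n(\zeta)+n(\eta)\big).
\end{equation}
The Fourier transform of $[\Lambda,f]\partial_jg=\Lambda(f\partial_jg)-f\Lambda\partial_jg$ is
\[
(2\pi)^{-d}\int\big(m(\xi)-m(\eta)\big)\,i\eta_j\,\hat f(\xi-\eta)\,\hat g(\eta)\,d\eta.
\]
Thus \eqref{comm} follows from \eqref{symbol}, Plancherel's theorem and Young's inequality for $L^1*L^2$.

Next, $1+|\eta|\le(1+|\xi|)(1+|\zeta|)$ implies
\[
n(\xi)|\eta|\le|m(\xi)-m(\eta)|\,|\eta|+(1+|\zeta|)\,|\eta|\,n(\eta).
\]
In $\|\Gamma(f\partial_jg)\|$, the first term contributes at most the right-hand side of \eqref{comm}, and the second at most $(\|f\|_W+\|\nabla f\|_W)|g|_\lambda$. With \eqref{wiener}, this proves \eqref{prod}.

Lastly, let $\mu(r)$ be either $m(r)$ or $rn(r)=\frac r{1+r}m(r)$, and let $S$ be the multiplier with symbol $\mu(|\xi|)$. Then $\|Sf\|$ is $\|f\|_\lambda$ or $|f|_\lambda$, respectively. In both cases $\mu$ is nondecreasing and $\mu(kr)\le k^{M+1}\mu(r)$ for $k\ge1$. Hence $\mu(|\xi_1+\dots+\xi_k|)\le k^{M+1}\sum_i\mu(|\xi_i|)$, and Young's inequality gives
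\[
\|S(f_1\cdots f_k)\|\le k^{M+1}\sum_{i=1}^k\|Sf_i\|\prod_{l\ne i}\|f_l\|_W.
\]
The case $k=2$, $\mu=m$ is \eqref{alg}. If $F(z)=\sum_{k\ge1}c_kz^k$ for $|z|\le2\varepsilon_F$, we take all $f_i=f$ and sum over $k$. This gives \eqref{comp} with $C_F=\sum_{k\ge1}k^{M+2}|c_k|\varepsilon_F^{k-1}<\infty$.
\end{proof}

\end{document}
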